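# Duality with variable theta angles and torsion of a doubled complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact duality transformation of the partition function of $n$ abelian $(k-1)$-form gauge fields on a closed $2k$-dimensional manifold, when both the coupling matrix and the theta angles are arbitrary smooth functions. Zero modes and fluxes are included. The determinant is compared with the torsion of an elliptic complex on which $Sp(2n)$ or $O(n,n)$ acts locally. The ratio of dual partition functions turns out to be the exponential of a local functional. It consists of a dilaton shift, a Wess–Zumino term and the variation of a counterterm. We compute the counterterm explicitly in four dimensions for all $n$.

## 1. Introduction

Abelian duality multiplies the partition function of a free field by a factor which depends on the curvature. The best known example is the dilaton shift under T-duality [1]. Schwarz and Tseytlin [2] computed this factor exactly for scalars with a position dependent coupling on the two-sphere, by identifying the ratio of dual determinants with the torsion [3] of the de Rham complex. They also asked for analogues in higher dimensions. In extended supergravity and in toroidal compactifications the theta angles depend on position as well, and the inversion of the coupling is part of a group $Sp(2n)$ or $O(n,n)$ [4]. This is the case we treat.

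Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $N=2k$. Consider $n$ abelian gauge fields whose field strengths $F^r$ are $k$-forms with integer periods,

$$I=\pi\int_M\big(G_{rs}\,F^r\wedge *F^s-i\vartheta_{rs}\,F^r\wedge F^s\big).\tag{1}$$

Here $G(x)$ is real, symmetric and positive. The real matrix $\vartheta(x)$ is symmetric for even $k$ and antisymmetric for odd $k$. Put $B=\vartheta$ for even $k$ and $B=i\vartheta$ for odd $k$, so that $B$ is Hermitian. Duality acts by

$$\tau\equiv B+iG\ \to\ g\tau=(\mathsf a\tau+\mathsf b)(\mathsf c\tau+\mathsf d)^{-1},\qquad g=\begin{pmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{pmatrix}.\tag{2}$$

For even $k$ we take $g\in Sp(2n,\mathbb Z)$. If the intersection form of $M$ is odd, we also require $\mathsf a^T\mathsf c$ and $\mathsf b^T\mathsf d$ to have even diagonals. For odd $k$ the blocks $\mathsf a,-i\mathsf b,i\mathsf c,\mathsf d$ form an element of $O(n,n;\mathbb Z)$. The matrices $\tau$ fill a convex domain $\mathfrak h$.

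Exact transformation laws for the partition function $Z(\tau)$ are known in two special cases. For $\vartheta=0$ and $G\to G^{-1}$ the result of [2] was extended to all dimensions in [5]; it is also a consequence of the Bismut–Zhang anomaly formula [6]. For constant $\tau$ the law is that of Witten and Verlinde [7], whose meaning as an anomaly is discussed in [8].

For general $\tau(x)$ the available results are partial. In four dimensions the divergent part of $\log Z$ is known to be invariant [9,10]. Osborn [9] also noticed that the local trace anomaly is invariant only after a finite counterterm is added. The finite part is expected to be invariant up to local terms by formal duality arguments [11], and the anomaly coefficients have been found from diagrams, index theory and anomaly inflow [8,12,13]. We know of no derivation of the exact law. The difficulty is that the determinant is now complex, while the flux sum is a theta function of a non-local period matrix.

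To state the result, introduce on $\mathfrak h$ the matrix one-forms

$$p=\tfrac12G^{-1}dG,\qquad q=G^{-1}dB,\qquad A_s=p-\tfrac i2\,s\,q ,\tag{3}$$

and the odd form

$$\omega=\frac1{4\pi}\int_{-1}^1\! ds\ {\rm tr}\Big[q\,\exp\frac{A_{-s}A_s}{2\pi i}\Big]=\frac1{2\pi}{\rm tr}\,q+\dots\tag{4}$$

We shall see that $g^*\omega-\omega$ is closed. Let $\mu_g$ be any primitive of it whose 0-form part is $\pi^{-1}\arg\det(\mathsf c\tau+\mathsf d)$. Let $\mathcal E$ be the Euler form of $M$, and let $\mathcal L=\prod_{i=1}^k x_i/\tanh(x_i/2)$ be the Hirzebruch form, where $x_i$ are the Chern roots.

We shall prove that, **for every smooth $\tau:M\to\mathfrak h$, the $\zeta$-regularised partition function satisfies**

$$Z(g\tau)=\varepsilon\,Z(\tau)\,\exp\Big[\frac{(-1)^k}{2}\int_M\mathcal E\,\log|\det(\mathsf c\tau+\mathsf d)|+\frac{i\pi}2\int_M\mathcal L\wedge\tau^*\mu_g+W(\tau)-W(g\tau)\Big].\tag{5}$$

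Here $\varepsilon$ is an eighth root of unity independent of $\tau$. The functional $W$, given in (27), is the integral of a polynomial in $p$, $q$, the curvature and their covariant derivatives. It vanishes when $dB=0$. In two dimensions $W=\frac1{16\pi}\int{\rm tr}\,q_aq^a$. In four dimensions

$$W=-\frac1{32\pi^2}\int_M{\rm tr}\Big[\tfrac16\nabla_aq_b\nabla^aq^b+\tfrac13R\,q^2-\tfrac12R^{ab}q_aq_b+q^aq^b\nabla_ap_b+p^2q^2-[p_a,p_b]\,q^aq^b+\tfrac13(q^2)^2\Big].\tag{6}$$

In (6) and in the Appendix, $p^2=p_ap^a$, $q^2=q_aq^a$, $\nabla_a$ contains the Levi-Civita connection and $[p_a,\ \cdot\ ]$, and $R>0$ on a sphere.

For $k=n=1$, eq. (5) is the dilaton shift of [2], in any genus. For one Maxwell field it reads

$$Z(g\tau)=\varepsilon\,Z(\tau)\exp\Big[\tfrac12\int_M\big(\mathcal E\log|\mathsf c\tau+\mathsf d|+i\,\mathcal L_4\arg(\mathsf c\tau+\mathsf d)\big)+W(\tau)-W(g\tau)\Big],\tag{7}$$

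where $\int_M\mathcal L_4$ is the signature. The $W$ terms cannot be dropped. For instance, if $B$ is constant and $\tau$ is close to $e^{i\pi/4}$, then $W(\tau)=0$, while $W(-1/\tau)=-\frac1{192\pi^2}\int(\nabla_a\nabla_b\log G)^2$ to leading order. So one does not get the correct law by simply moving Witten's modular weights under the integral sign.

The proof uses a complex with doubled fields, closely related to Lusztig's twisted signature operator [14]. Its torsion is duality invariant, and the Bismut–Freed connection [15] supplies a phase for it. Determinant lines and theta functions were combined in a similar way for the self-dual field in [16]. The main new step is the exact comparison of this torsion with the determinant of (1), made in Sec. 4. It uses Laplacians built from two different differentials, as in [17].

## 2. Definitions and preliminary relations

Let $\gamma$ act on $j$-forms as $i^{j(j-1)+k}*$. Then $\gamma^2=1$ and $d^*=-\gamma d\gamma$. On $\mathbb C^n$-valued $k$-forms define

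$$\hat\tau=B+iG\gamma,\qquad K=-i\gamma\hat\tau=G-iB\gamma .\tag{8}$$

The action (1) is $\pi(F,KF)$, where $(\ ,\ )$ is the bilinear $L^2$ pairing. As in [2,5], the scalar products of the gauge field and its ghosts contain $G$. With $d_G^*=G^{-1}d^*G$, the kinetic operators are

$$\Delta_j=d_G^*d+d\,d_G^*\quad(j\le k-2),\qquad \Delta\equiv\Delta_{k-1}=G^{-1}d^*Kd+d\,d_G^* .\tag{9}$$

Since $d^*\gamma Bd=-\gamma\,dB\wedge d$ is of first order, $\Delta$ is of Laplace type. We have ${\rm Re}\langle A,\Delta A\rangle=\|dA\|^2+\|d^*_GA\|^2$ and $|{\rm Im}\langle A,\Delta A\rangle|\le{\rm const}\,\|dA\|^2$. Thus $\Delta$ is sectorial. It preserves the Hodge decomposition defined by $G$, vanishes on the harmonic forms and is invertible on their complement. Inverses of Laplacians will always be set to zero on their kernels.

Let $h_j(G)$ be the Gram matrix of the $G$-harmonic forms representing a basis of $H^j(M,\mathbb Z^n)/{\rm torsion}$. Up to a $\tau$-independent factor, the partition function is [3,5,7]

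$$Z=\mathcal D^{-1/2}\,\Theta,\qquad \mathcal D=\prod_{j=0}^{k-1}({\det}'\Delta_j)^{(-1)^{k-1-j}(k-j)}\,(\det h_j)^{(-1)^{k-j}},\tag{10}$$

where $\log\det'=-\zeta'(0)$ and $\Theta$ is the flux sum.

For a classical pseudodifferential operator $A$, the trace ${\rm Tr}(Ae^{-\epsilon\Delta})$ has an expansion in powers of $\epsilon^{1/2}$ and $\log\epsilon$, smooth in parameters [18]. Write each logarithm as $\log\epsilon+\gamma_{\rm Euler}$ and denote the remaining constant term by FP. Then $\delta\log\det'\Delta={\rm FP\,Tr}(\delta\Delta\,\Delta^{-1}e^{-\epsilon\Delta})$.

Each class $m\in H^k(M,\mathbb C^n)$ has a unique representative $F_m$ with $d^*KF_m=0$, or equivalently $d(\hat\tau F_m)=0$. Define the period matrix $\Pi$ by $\Pi m=[\hat\tau F_m]$, and let $Q$ be the intersection form. The sum over integral classes is

$$\Theta=\sum_m e^{-\pi(F_m,KF_m)}=\sum_m e^{i\pi\, m^T\Omega m},\qquad \Omega=Q\Pi\ \ (k\ {\rm even}),\quad \Omega=-iQ\Pi\ \ (k\ {\rm odd}).\tag{11}$$

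The matrix $\Omega$ is symmetric. Its imaginary part is positive, because $(F_m,KF_m)=(\bar F_m,KF_m)$ for real $m$.

The element $g$ maps pairs of closed forms $(\hat\tau F,F)$ to the corresponding pairs for $g\tau$. Hence $\Pi\to(\mathsf a\Pi+\mathsf b)(\mathsf c\Pi+\mathsf d)^{-1}$. Since $Q$ is unimodular, this is an integral symplectic transformation of $\Omega$, and our conditions on $g$ put it in the theta subgroup. The functional equation of the theta function [19, Ch. II, §5] gives

$$\Theta(g\tau)=\varepsilon'\,\det(\mathsf c\Pi+\mathsf d)^{1/2}\,\Theta(\tau),\qquad \varepsilon'^{\,8}=1 .\tag{12}$$

At $B=0$ we shall use the anomaly formula [6, Theorem 0.1]. It states that the Ray–Singer expression $\prod_{j=0}^N[\det h_j/\det'(d_G^*d)_j]^{(-1)^j}$ equals its value at $G=1$ times $\exp\int\mathcal E\log\det G$. The operator $G*$ exchanges degree $j$ and weight $G$ with degree $N-j$ and weight $G^{-1}$. In particular $\det h_j(G)\det h_{N-j}(G^{-1})=1$. The anomaly formula therefore becomes

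$$\frac{\mathcal D(iG)}{\mathcal D(iG^{-1})\,\det h_k(G^{-1})}=\exp\Big[(-1)^k\int_M\mathcal E\log\det G\Big].\tag{13}$$

We now double the fields. Let $\mathcal V=\mathbb C^{2n}$ be the space of columns $(u,v)$. The group preserves the Hermitian form $\eta=i(u^\dagger v-v^\dagger u)$. Each $\tau$ splits $\mathcal V$ into the $\eta$-orthogonal subspaces $V_+=\{(\tau v,v)\}$ and $V_-=\{(\tau^\dagger v,v)\}$, and $g$ maps this splitting to that of $g\tau$. If $S=\pm1$ on $V_\pm$, then $\eta S$ is the positive scalar product

$$|(u,v)|^2=(u-Bv)^\dagger G^{-1}(u-Bv)+v^\dagger Gv .\tag{14}$$

Projecting the trivial connection to $V_\pm$ gives an invariant unitary connection $\tilde\nabla=d+\frac12S\,dS$. In the coordinate $v$ its connection forms on $V_\pm$ are $A_{\pm1}$.

From $dp=-2p\wedge p$ and $dq=-2p\wedge q$, the curvature of $A_s$ is $\mathsf F_s=-A_{-s}A_s$. Cyclicity gives ${\rm tr}\,\mathsf F_1^{\,l}=-{\rm tr}\,\mathsf F_{-1}^{\,l}$ for $l\geq1$. Also, (4) is the Chern–Simons form of the path $A_s$. With ${\rm ch}={\rm tr}\,e^{i\mathsf F/2\pi}$ we get

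$${\rm ch}V_++{\rm ch}V_-=2n,\qquad {\rm ch}V_+-{\rm ch}V_-=d\omega .\tag{15}$$

So $d\omega$ is invariant, and $g^*\omega-\omega$ is closed. Under $g$, the connections $A_{\pm1}$ undergo gauge transformations by $\mathsf c\tau+\mathsf d$ and $\mathsf c\tau^\dagger+\mathsf d$. This gives the 0-form part of $\mu_g$ stated above.

The doubled complex is $0\to E_0\to\dots\to E_k\to0$. For $j<k$, $E_j$ is the space of $\mathcal V$-valued $j$-forms with the norm (14). The last space $E_k$ consists of $\mathbb C^n$-valued $k$-forms $\phi$ with $|\phi|^2=\phi^\dagger G^{-1}\phi$. The differentials are

$$T_j=d\quad(j\le k-2),\qquad T_{k-1}(u,v)=du-\hat\tau\,dv .\tag{16}$$

The map $(u,v)\mapsto u-\hat\tau v$ identifies $E_k$ with the quotient of the $\mathcal V$-valued $k$-forms by those with $\gamma S=1$, and $|\phi|^2$ is twice the quotient norm. Hence $\tilde\nabla$ acts on all $E_j$, and $g$ is an isometric isomorphism between the complexes of $\tau$ and $g\tau$.

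The complex can be embedded isometrically into the space of all $\mathcal V$-valued forms. Send $\alpha\in E_j$, $j<k$, to $(\alpha-(-1)^{k-j}\gamma S\alpha)/\sqrt2$. Send $\phi$ to $\sqrt2$ times its representative with $\gamma S=-1$. The image is the subspace where $(-1)^{k-j}\gamma S=-1$.

The adjoint of $d$ with respect to (14) is $-\gamma S\,d\,\gamma S$. It follows that $D=T+T^*$ is the restriction of $d-\gamma Sd\gamma S$ to this subspace. Thus $\Box=D^2$ is of Laplace type, and for $j<k$ it is the Hodge Laplacian of (14). We put ${\rm Str}=\sum_j(-1)^{k-j}{\rm Tr}_{E_j}$. For an operator $O$ on all forms which preserves the subspace,

$${\rm Str}\,O=\tfrac12(-1)^k\,{\rm Tr}\big((-1)^jO\big)-\tfrac12{\rm Tr}(\gamma S\,O).\tag{17}$$

The cohomology does not depend on $\tau$. Indeed, if $\hat\tau\,dv$ is closed then $d^*Kdv=0$, so $dv=0$. Moreover, every $\phi$ is the sum of a closed form and some $-\hat\tau\,dv$. Consequently $H^j(E)=H^j(M,\mathcal V)$ for $j<k$, while $H^k(E)=H^k(M,\mathbb C^n)$ is represented by closed $\phi$. A closed pair $(u,v)$ of degree $k$ has the class $[u]-\Pi[v]$ in $H^k(E)$.

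We fix integral bases of these groups and denote by $\iota$ the map from their coordinates to the harmonic elements of $E$. Let $P$ be the harmonic projector and $\kappa=T^*\Box^{-1}$, so that $T\kappa+\kappa T=1-P$.

## 3. Torsion of the doubled complex and its phase

The torsion of the complex, with zero modes included, is

$$\mathcal T=\prod_{j=0}^{k-1}({\det}'\Box_j)^{(-1)^{k-1-j}(k-j)}\ \prod_{j=0}^{k}(\det\iota_j^*\iota_j)^{(-1)^{k-j}} .\tag{18}$$

Let $\delta$ be the exterior derivative on the convex space of maps $\tau:M\to\mathfrak h$. With $\tilde\nabla$ acting along this space, define the one-form

$$\theta={\rm FP\,Str}\big(\tilde\nabla T\,\kappa\,e^{-\epsilon\Box}\big)+{\rm Str}\big(\iota^{-1}P\,\tilde\nabla\iota\big).\tag{19}$$

The first product in (18) equals $\prod_j\det'(T_j^*T_j)^{(-1)^{k-1-j}}$, and $\tilde\nabla$ is unitary. Therefore $2\,{\rm Re}\,\theta=\delta\log\mathcal T$.

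The first term of (19) is duality invariant. The second changes only because $g$ changes the bases of cohomology. For $j<k$ this change is constant. For $j=k$, $g$ sends $[\phi]$ to $(\mathsf a-\Pi'\mathsf c)[\phi]$, where $\Pi'=\Pi(g\tau)$. We have

$$\begin{pmatrix}1&-\Pi'\\0&1\end{pmatrix}g\begin{pmatrix}1&\Pi\\0&1\end{pmatrix}=\begin{pmatrix}\mathsf a-\Pi'\mathsf c&0\\ \mathsf c&\mathsf c\Pi+\mathsf d\end{pmatrix},$$

so $\det(\mathsf a-\Pi'\mathsf c)\det(\mathsf c\Pi+\mathsf d)$ is constant. Hence

$$g^*\theta=\theta+\delta\log\det(\mathsf c\Pi+\mathsf d).\tag{20}$$

To compute $\delta\theta$ we use the superconnection $\mathbb A_\epsilon=\tilde\nabla+\sqrt\epsilon\,D$. Let $e^a$ and $\bar e^a$ denote exterior and interior multiplication. On all $\mathcal V$-valued forms,

$$D=(e^a-\bar e^a)\tilde\nabla_a+\Phi,\qquad \Phi=-\tfrac12(e^a+\bar e^a)\,S\partial_aS .$$

The first term is a twisted Dirac operator for each of the gradings $(-1)^j$ and $\gamma S$. The endomorphism $\Phi$ is odd for both gradings and anticommutes with the Clifford generators $e^a-\bar e^a$.

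Thus $\Phi$ adds to the square of the superconnection only $\Phi^2$ and terms $\tilde\nabla\Phi$ which carry one Clifford generator or one differential of the couplings. These have degree at most one in Getzler's filtration, whereas only terms of degree two survive as $\epsilon\to0$. The local index theorem and its version for families [20, Chs. 4, 10] therefore hold with the same densities as for $\Phi=0$ (see also Lott [14]). These are $\mathcal E\,({\rm ch}V_++{\rm ch}V_-)$ and $\mathcal L\,({\rm ch}V_+-{\rm ch}V_-)$ for the two gradings.

By (15), the Euler density does not contribute in degree two. Using (17) we obtain

$$\lim_{\epsilon\to0}\big[{\rm Str}\,e^{-\mathbb A_\epsilon^2}\big]_{(2)}=-\pi i\int_M\mathcal L\wedge d\omega ,\tag{21}$$

where $\omega$ is pulled back to the product of $M$ and the space of couplings. Similarly, let $a=a_+\oplus a_-$ be an endomorphism of $V_+\oplus V_-$ with ${\rm tr}\,a=0$. Then

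$$\lim_{\epsilon\to0}{\rm Str}(a\,e^{-\epsilon\Box})=-\tfrac12\int_M\mathcal L\wedge{\rm tr}\big(a_+e^{i\mathsf F_1/2\pi}-a_-e^{i\mathsf F_{-1}/2\pi}\big).\tag{22}$$

The transgression formula is $\partial_\epsilon{\rm Str}\,e^{-\mathbb A_\epsilon^2}=-\delta\,{\rm Str}(De^{-\mathbb A_\epsilon^2})/2\sqrt\epsilon$. As $\epsilon\to\infty$, ${\rm Str}\,e^{-\mathbb A_\epsilon^2}$ tends to the Chern character of the bundle of harmonic elements [20, Ch. 9]. Integrating from $\epsilon$ to $\infty$ gives

$$\big[{\rm Str}\,e^{-\mathbb A_\epsilon^2}\big]_{(2)}=-\delta\Big[{\rm Str}(\iota^{-1}P\tilde\nabla\iota)+\tfrac12{\rm Str}(\tilde\nabla D\,D^{-1}e^{-\epsilon\Box})\Big].$$

Since $D^{-1}=\kappa+\kappa^*$, the second term in the bracket is $i\,{\rm Im\,Str}(\tilde\nabla T\kappa\,e^{-\epsilon\Box})$. The real parts of both terms in (19) are exact. So the finite part of the right side is $-\delta\theta$, and (21) gives

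$$\delta\theta=\delta\beta,\qquad \beta\equiv\pi i\int_M\mathcal L\wedge\omega .\tag{23}$$

The space of couplings is convex. Hence there is a unique functional $\mathcal F$ with

$$\delta\mathcal F=\theta-\beta,\qquad \mathcal F(i)=\tfrac12\log\mathcal T(i).\tag{24}$$

The form $\omega$ is real, so ${\rm Re}\,\mathcal F=\frac12\log\mathcal T$ everywhere.

On the subspace $B=0$ we have $\beta=0$. There $\theta$ is real, because $T$, $\tilde\nabla$ and the scalar products are real (for even $k$, after the substitution $v\to iv$). Thus $\mathcal F(iG)=\frac12\log\mathcal T(iG)$.

On this subspace (14) is diagonal, and the harmonic elements of $E_k$ are the $G^{-1}$-harmonic forms. Therefore $\mathcal T(iG)=\mathcal D(iG)\mathcal D(iG^{-1})\det h_k(G^{-1})$. Combining this with (13),

$$\log\mathcal D(iG)=\mathcal F(iG)+\frac{(-1)^k}2\int_M\mathcal E\log\det G .\tag{25}$$

## 4. Dependence on the theta angles and the duality transformation

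We now switch on $B$ along the path $\tau_t=tB+iG$, $0\le t\le1$. On $E_j$, $j<k$, we use the variables $u'=u-tBv$ and $v$. In these variables the scalar products and the subspaces $V_\pm$ do not depend on $t$. The differential is $T_t=T_0+tX$, where

$$X(u',v)=(dB\wedge v,\,0)\quad(j\le k-2),\qquad X(u',v)=dB\wedge v\quad(j=k-1).$$

In this section the subscript of $T$ denotes the parameter. Introduce the Laplace type operators

$$\Box(t,t')=T_tT_{t'}^*+T_{t'}^*T_t .\tag{26}$$

They commute with $T_t$, but they are not self-adjoint for $t'\ne t$. We shall never need to invert them. Define

$$W=\frac12\int_0^1\!dt\int_0^t\!dt'\,C(t,t'),\qquad C={\rm FP}\int_0^\epsilon\!dy\ {\rm Str}\big(Xe^{-y\Box(t,t')}X^*e^{-(\epsilon-y)\Box(t,t')}\big).\tag{27}$$

By Duhamel's formula, $\epsilon$ times the contribution of $E_{j+1}$ to the last integral is, up to its sign, the coefficient of $zz'$ in the heat trace of $\Box_j\oplus\Box_{j+1}-zX-z'X^*$. Thus $C$ is a second variation of the Seeley coefficient $b_{N+2}$, and it is local.

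In the variables $G^{-1}u'$, $v$ and $G^{-1}\phi$, the operators involve the couplings only through $p$, $q$ and the connection $d+p$. So $W$ has the form described in the Introduction. For $N=2$ only the leading heat coefficient enters, and $C=\frac1{4\pi}\int{\rm tr}\,q_aq^a$.

Let $\kappa$, $P$ and $\iota$ be those of $\tau_t$, and let a dot denote $\partial_t$. Consider

$$f(t,t')={\rm FP\,Str}\big(X\kappa\,e^{-\epsilon\Box(t,t')}\big)+{\rm Str}(\iota^{-1}P\,\dot\iota).\tag{28}$$

We shall establish the three relations

$$\partial_{t'}f=-C(t,t'),\qquad f(t,t)=\partial_t\mathcal F(\tau_t),\qquad f(t,0)=\partial_t\log\mathcal D(\tau_t).\tag{29}$$

We use repeatedly that, for an endomorphism $a$ of degree zero,

$${\rm FP\,Str}\big([a,T_t]\,\kappa\,e^{-\epsilon\Box(t,t')}\big)+{\rm Str}(aP)={\rm FP\,Str}\big(a\,e^{-\epsilon\Box(t,t')}\big).\tag{30}$$

This follows by moving $T_t$ around the supertrace and using $T_t\kappa+\kappa T_t=1-P$.

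*The first relation.* We have $\partial_{t'}\Box=T_tX^*+X^*T_t$. Differentiating $T_t^2=0$ gives $T_tX+XT_t=0$. Moving $T_t$ around the supertrace, we find

$$\partial_{t'}{\rm Str}(X\kappa e^{-\epsilon\Box})=-\int_0^\epsilon\!dy\ {\rm Str}\big(X(1-P)e^{-y\Box}X^*e^{-(\epsilon-y)\Box}\big).$$

The term with $P$ is $O(\epsilon)$, so the finite part is $-C$.

*The second relation.* In our variables $\tilde\nabla_t=\partial_t+a$, where $a_\pm=\pm a_0$ and $a_0=-\frac i2G^{-1}B$. By (19) and (30), $\theta(\partial_t)-f(t,t)$ equals the expression (22). We must show that this is $\beta(\partial_t)$.

Regard $A_s$ as a connection on $M\times[0,1]_t\times[-1,1]_s$. It equals $A_{st}+s\,a_0\,dt$, where $A_{st}=p-\frac i2\,st\,q$ is built from the final coupling $\tau$. Since $dt\wedge dt=0$, its Chern character is

$${\rm ch}(A_{st})+d\Big[\frac i{2\pi}\,s\,dt\ {\rm tr}\big(a_0e^{i\mathsf F_{st}/2\pi}\big)\Big].$$

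The form $\omega$ is the integral of this over $s$. The first term is pulled back by the map $(s,t)\mapsto st$, so it has no $ds\wedge dt$ component. Up to a form exact on $M$, the $dt$ component of $\omega$ is therefore given by the boundary terms at $s=\pm1$. Multiplying them by $\pi i\mathcal L$ and integrating over $M$ gives exactly (22).

*The third relation.* In the original variables $(u,v)$ only the last differential depends on $t$. Hence

$$X=[\Lambda,T_t]+Y,\qquad \Lambda(u',v)=(-Bv,0),\qquad Y(u',v)=-B\,dv ,$$

where $\Lambda=0$ on $E_k$, and $Y$ acts only from $E_{k-1}$ to $E_k$.

For $j<k$, the harmonic representatives in the original variables change by exact forms, so $P\dot\iota=P\Lambda\iota$. In degree $k$, let $\iota_0$ be fixed closed forms representing the basis. Then $\iota=\iota_0-T_t\kappa\iota_0$ and $P\dot\iota=-PY\kappa\iota_0$. Using (30),

$$f(t,0)={\rm FP}\Big[{\rm Str}\big(\Lambda e^{-\epsilon\Box(t,0)}\big)+{\rm Tr}_{E_k}\big(\mathcal A\,e^{-\epsilon\Box(t,0)}\big)\Big],\qquad \mathcal A=Y\kappa\,(1-\iota_0\iota^{-1}P).\tag{31}$$

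Put $\rho=G^{-1}d^*\gamma$. This operator annihilates closed forms. From (8) and (16),

$$T_0^*\phi=(Gd^*G^{-1}\phi,\ i\rho\phi),\qquad \rho\,T_t(u',v)=-iG^{-1}d^*K_t\,dv .\tag{32}$$

These formulas show that $\Box(t,0)$ preserves the subspace $v=0$ of $E_{k-1}$. The same is evident in lower degrees. The operator $\Lambda$ maps into this subspace and vanishes on it. So the first trace in (31) is zero.

Next, $(1-\iota_0\iota^{-1}P)\phi$ has no harmonic part. It therefore equals $T_t(u',v)$, where $(u',v)$ is its image under $\kappa$, and $\mathcal A\phi=-B\,dv$. It differs from $\phi$ by a closed form, so (32) gives $dv=i\,d\Delta^{-1}\rho\phi$. Here $\Delta$ is the operator (9) for $\tau_t$. Thus $\mathcal A=-iB\,d\Delta^{-1}\rho$.

Eq. (32) also gives $\rho\,\Box_k(t,0)=\Delta\rho$, because $d_G^*\rho=0$. Finally, $\dot\Delta=-i\rho B\,d$. Therefore

$${\rm Tr}\big(\mathcal Ae^{-\epsilon\Box_k(t,0)}\big)={\rm Tr}\big(-iB\,d\,\Delta^{-1}e^{-\epsilon\Delta}\rho\big)={\rm Tr}\big(\dot\Delta\,\Delta^{-1}e^{-\epsilon\Delta}\big).$$

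The finite part is $\partial_t\log\det'\Delta$. No other factor of $\mathcal D$ depends on $t$, so (29) is proved.

Integrating (29) with the initial value (25), we arrive at

$$\log\mathcal D(\tau)=\mathcal F(\tau)+\frac{(-1)^k}2\int_M\mathcal E\log\det G+2W(\tau).\tag{33}$$

By (20), (24) and the definition of $\mu_g$,

$$\mathcal F(g\tau)-\mathcal F(\tau)=\log\det(\mathsf c\Pi+\mathsf d)-\pi i\int_M\mathcal L\wedge\tau^*\mu_g+{\rm const}.\tag{34}$$

Also, $\det G$ is divided by $|\det(\mathsf c\tau+\mathsf d)|^2$ under $g$. In $Z=\mathcal D^{-1/2}\Theta$, the non-local factor $\det(\mathsf c\Pi+\mathsf d)$ cancels between (34) and (12). This proves (5) with some constant $\varepsilon$.

To determine $\varepsilon$, take $\tau$ constant. Then $W=0$ and the $\Delta_j$ do not depend on $\tau$. Hence $\mathcal D\propto(\det G)^{((-1)^k\chi-b_k)/2}$, where $\chi$ is the Euler number and $b_k$ the Betti number. The period matrix is $\tau$ on the $b^+$ harmonic forms with $\gamma=1$, and $\tau^\dagger$ on the $b^-$ forms with $\gamma=-1$.

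For even $k$, eq. (12) now gives

$$Z(g\tau)=\varepsilon'\,|\det(\mathsf c\tau+\mathsf d)|^{\chi/2}\ e^{\frac i2(b^+-b^-)\arg\det(\mathsf c\tau+\mathsf d)}\,Z(\tau),$$

as in [7]. For odd $k$, the determinants of $\mathsf c\tau+\mathsf d$ and $\mathsf c\tau^\dagger+\mathsf d$ are real and have equal moduli. The factor is then $|\det(\mathsf c\tau+\mathsf d)|^{-\chi/2}$ times an eighth root of unity. In both cases $\varepsilon^8=1$, which completes the proof of (5).

## 5. Concluding remarks

Eqs. (33) and (34) do not use integrality. They give the transformation of the determinant under the full groups $Sp(2n,\mathbb R)$ and $O(n,n;\mathbb R)$, to all orders in the background. The real part of (33) is

$$|\mathcal D|^2=\mathcal T\,\exp\Big[(-1)^k\int_M\mathcal E\log\det G+4\,{\rm Re}\,W\Big].\tag{35}$$

So the modulus of the determinant with theta angles is determined by that of $2n$ fields without them, coupled to the matrix (14).

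The dilaton shift and the $W$ terms in (5) can be removed by a local counterterm. What remains is the Wess–Zumino phase, with anomaly polynomial $\frac12\mathcal L\,({\rm ch}V_+-n)$. In four dimensions this is $2\,{\rm ch}_3(V_+)+\frac12\mathcal L_4\,c_1(V_+)$. The cubic term is, in magnitude, twice that of a Weyl fermion, which is the coefficient found by Marcus [12]. It arises from the five-form part of (4),

$$\omega_5=-\frac1{16\pi^3}\,{\rm tr}\Big(q\,p^4+\tfrac14q^3p^2-\tfrac1{12}q^2pqp+\tfrac1{80}q^5\Big),$$

where all products are exterior. In two dimensions the three-form part gives a Green–Schwarz type shift of the kind found at first order in $\alpha'$ in [21].

For $N\ge6$, eq. (27) determines $W$ by a finite computation of heat coefficients, which we have not carried out. We have also not treated boundaries or couplings with duality monodromy.

## Appendix. The functional $W$ in four dimensions

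**1.** We use the variables $u=G^{-1}u'$, $v$ and $G^{-1}\phi$ in a $G$-orthonormal frame. Then $p_a$ and $q_a$ are real symmetric matrices. The internal curvature of $\nabla$ is $-[p_a,p_b]$, and

$$\nabla_ap_b=\nabla_bp_a,\qquad \nabla_aq_b-\nabla_bq_a=\{q_a,p_b\}-\{q_b,p_a\}.\tag{A.1}$$

Let $\sigma_3={\rm diag}(1,-1)$ act on $(u,v)$. Put $\nu(u,v)=(v,0)$, $\pi_v=\nu^\dagger\nu$, $m=tt'$ and $r=t-t'$. The connections

$$D_a=\nabla_a+p_a\sigma_3+t\,q_a\nu,\qquad D'_a=\nabla_a-p_a\sigma_3-t'q_a\nu^\dagger$$

are flat in the internal space. The differentials are $e^aD_a$ on $E_0$ and $f^aD_a$ on $E_1$, where $f^a=(e^a,\,-i*e^a)$. Hence $X_0=e^aq_a\nu$ and $X_1=(0,\,e^aq_a)$. With $\Sigma^{ab}=\bar e^a*e^b=-\Sigma^{ba}$ acting on one-forms, (26) becomes

$$\Box_0=-D'_aD_a,\qquad \Box_2=-f^aD_aD'_bf^{b*},$$

$$\Box_1=-D'_aD_a-e^a\bar e^b[D_a,D'_b]+ir\,\pi_v\Sigma^{ab}q_a(\nabla_b-p_b).\tag{A.2}$$

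Write $\Box_j=-(\nabla+\mathsf A_j)^2-\mathsf Y_j$. On two-forms we have $*\,e^a\bar e^b\,*=\delta^{ab}-e^b\bar e^a$. The first order terms then give

$$\mathsf A_0^b=\tfrac12q^b(t\nu-t'\nu^\dagger),\qquad \mathsf A_1^b=\mathsf A_0^b-\tfrac i2r\,\pi_v\Sigma^{ab}q_a,\qquad \mathsf A_2^b=\tfrac i2q_a(t'\delta^{ab}+r\,e^a\bar e^b)*.\tag{A.3}$$

Only the diagonal blocks of the potentials will be needed. We omit terms with a single $*$. By (A.1) they contribute to $C$ multiples of ${\rm tr}(p\wedge q\wedge q\wedge q)$, which vanishes for symmetric matrices by transposition. The remaining terms are

$$\begin{aligned}
\mathsf Y_0^{uu}&=\nabla\!\cdot p-p^2+\tfrac m4q^2,\qquad \mathsf Y_0^{vv}=-\nabla\!\cdot p-p^2-\tfrac{3m}4q^2,\\
(\mathsf Y_1^{uu})_{ab}&=\mathsf Y_0^{uu}\delta_{ab}-R_{ab}-2\nabla_ap_b-2[p_a,p_b]-m\,q_aq_b,\\
(\mathsf Y_1^{vv})_{ab}&=\mathsf Y_0^{vv}\delta_{ab}-R_{ab}+2\nabla_ap_b-2[p_a,p_b]+m\,q_bq_a-\tfrac{r^2}2(q^2\delta_{ab}-q_bq_a),\\
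\mathsf Y_2&=\mathsf Y_0^{uu}-\mathcal R-e^a\bar e^b\big(2\nabla_ap_b+2[p_a,p_b]+(m+\tfrac{r^2}2)\,q_aq_b\big).
\end{aligned}\tag{A.4}$$

Here $\mathcal R$ is the Weitzenböck curvature on two-forms.

**2.** The terms of the integrated coefficient $b_6$ which are nonlinear in the potential are [22]

$$\frac1{16\pi^2}\int{\rm tr}\Big[\tfrac16\mathsf Y^3+\tfrac1{12}R\,\mathsf Y^2-\tfrac1{12}(\hat\nabla\mathsf Y)^2\Big],\qquad \hat\nabla=\nabla+\mathsf A .$$

Their second variation gives $C=\frac1{16\pi^2}\int(I_1-I_0)$, where

$$I_j={\rm tr}\Big[-\tfrac16\hat\nabla_bX_j\hat\nabla^bX_j^*+\tfrac12\big(\mathsf Y_{j+1}X_jX_j^*+\mathsf Y_jX_j^*X_j\big)+\tfrac16R\,X_jX_j^*\Big].\tag{A.5}$$

From (A.3),

$$\hat\nabla_bX_0=e^a\Big[\nabla_bq_a\,\nu+\tfrac{t'}2\big(q_aq_b(1-\pi_v)-q_bq_a\pi_v\big)\Big],$$

$$\hat\nabla_bX_1=\Big(\tfrac{t'}2e^aq_aq_b,\ \ e^a\nabla_bq_a+\tfrac{it'}2\,q_bq_a*e^a\Big).$$

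The terms proportional to $r$ cancel by the antisymmetry of $\Sigma^{ab}$. The derivatives $\hat\nabla_bX_j^*$ are the adjoints of these expressions with $t'$ replaced by $t$.

The traces over two-forms are

$${\rm tr}\,e^a\bar e^b=3\delta^{ab},\qquad {\rm tr}\,e^a\bar e^be^c\bar e^d=\delta^{ab}\delta^{cd}+2\delta^{ad}\delta^{bc},\qquad {\rm tr}\,\mathcal R\,e^a\bar e^b=R\,\delta^{ab}.$$

Put $U=q^aq^b\nabla_ap_b+p^2q^2-[p_a,p_b]q^aq^b$ and $J=\nabla_aq_b\nabla^aq^b+\frac m2(q^2)^2$. Substituting (A.4) in (A.5), we find

$$\begin{aligned}
I_0&={\rm tr}\big[-\tfrac16J+\tfrac16Rq^2-\tfrac12R^{ab}q_aq_b-U-\tfrac34m\,(q^2)^2\big],\\
I_1&={\rm tr}\big[-\tfrac12J-\tfrac12Rq^2+\tfrac12R^{ab}q_aq_b-3U-(\tfrac94m+\tfrac32r^2)(q^2)^2\big].
\end{aligned}$$

Therefore

$$C=-\frac1{16\pi^2}\int{\rm tr}\Big[\tfrac13\nabla_aq_b\nabla^aq^b+\tfrac23Rq^2-R^{ab}q_aq_b+2U+\big(\tfrac53m+\tfrac32r^2\big)(q^2)^2\Big].\tag{A.6}$$

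The integrals of $1$, $m$ and $r^2$ over $0<t'<t<1$ are $\frac12$, $\frac18$ and $\frac1{12}$. Eq. (27) now gives (6).

**3.** The first and last coefficients in (6) can be checked independently in flat space with $n=1$.

Expand around $\tau=i$ to second order, and denote the momentum by $\xi$. For an operator with potential $\mathsf Y$ and curvature $\mathsf F_{ab}$, the standard heat kernel form factors [22] give

$$\log\det=\frac1{16\pi^2}\int{\rm tr}\Big[\tfrac12\mathsf Y(\log\xi^2-2)\mathsf Y+\tfrac1{12}\mathsf F_{ab}\big(\log\xi^2-\tfrac83\big)\mathsf F^{ab}\Big].$$

Applied to (9), this yields

$$\log\mathcal D=\frac1{64\pi^2}\int\xi^4\Big[|\delta G|^2(\log\xi^2-2)+|B|^2\big(\log\xi^2-\tfrac83\big)\Big].$$

To this order the invariant torsion depends only on $|\delta G|^2+|B|^2$. Hence $2W=-\frac1{96\pi^2}\int\xi^4|B|^2$, in agreement with (6).

Next take $G=1$ and constant $q$, and work per unit volume. Then $\log\mathcal D$ comes from the two eigenvalues $\xi^2\pm i|q||\xi_\perp|$. Similarly, $\frac12\log\mathcal T$ comes from the eigenvalues $\xi^2+\frac12q^2\pm|q|(\xi_\parallel^2+\frac14q^2)^{1/2}$. The two pairs have the same product.

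For a pair $e^{\ell\pm y}$, the $\zeta$-regularised $\log\det$ depends on $y$ only through $-\langle y^2\rangle/16\pi^2$. Here $\langle y^2\rangle$ is the angular average of the coefficient of $|\xi|^{-4}$ in $y^2$. The two averages are $\frac5{12}q^4$ and $\frac1{12}q^4$. Hence $2W=-q^4/48\pi^2$, again in agreement with (6).
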